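\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmA}{Theorem 1.3}
\newtheorem*{thmB}{Theorem 1.4}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\rev}{\overleftarrow}
\newcommand{\bal}{\boldsymbol{\alpha}}
\numberwithin{equation}{section}

\title{A Cauchy--Binet approach to total positivity of combinatorial triangles and real-rootedness of their rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Fu and Ruan used planar networks to prove that if the left production matrix of a triangle is totally positive, then so are the triangle and its reversal, and the row polynomials have only real zeros.
We give a short proof of this theorem.
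The total positivity of the triangle, of its reversal and of the Toeplitz matrices of its rows comes from iterating one lemma, whose proof is a single matrix product.
No networks or bidiagonal factorizations are needed.
The argument also works coefficientwise, and we apply it to a polynomial generalization of the reversed Stirling triangle.
\end{abstract}

\section{Introduction}
\hspace*{\parindent}
In the terminology of Karlin \cite{Kar68}, a real matrix, finite or infinite, is \emph{totally positive} when none of its minors is negative.
Many lower triangular matrices of combinatorics have this property \cite{Bre95}.
For such a matrix $A=[a_{n,k}]_{n,k\ge0}$, put $a_{n,k}=0$ for $k<0$ and define its \emph{reversal} by $\rev{A}=[a_{n,n-k}]_{n,k\ge0}$.
For example, the Stirling numbers of the second kind give
\begin{equation}\label{eq-S}
S=\begin{bmatrix}
1\\ 1&1\\ 1&3&1\\ 1&7&6&1\\ \vdots&&&&\ddots
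\end{bmatrix},
\qquad
\rev{S}=\begin{bmatrix}
1\\ 1&1\\ 1&3&1\\ 1&6&7&1\\ \vdots&&&&\ddots
\end{bmatrix}.
\end{equation}
The total positivity of $S$ goes back to Brenti \cite{Bre95}.
That of $\rev{S}$ was obtained much later, by Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDD+21}, from a planar network designed for the purpose.
Reversal does not preserve total positivity in general, so the following question arises.

\begin{prob}\label{prob-TP}
Find a condition that makes $A$ and $\rev{A}$ totally positive together.
\end{prob}

The $n$th row $\bal_n=(a_{n,0},\dots,a_{n,n},0,0,\dots)$ of $A$ has a generating polynomial and a Toeplitz matrix,
$$
p_n=p_n(x)=\sum_{k=0}^n a_{n,k}x^k,
\qquad
T(\bal_n)=[a_{n,i-j}]_{i,j\ge0}.
$$
We call a polynomial \emph{real-rooted} if it is constant or has only real zeros.
By a classical theorem of Aissen, Schoenberg and Whitney (Theorem \ref{thm-ASW} below), $p_n$ is real-rooted whenever $T(\bal_n)$ is totally positive.

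\begin{prob}\label{prob-RZ}
Find a condition that makes every $p_n$ real-rooted.
\end{prob}

Chen, Fu and Ruan \cite{CFR25} posed these two problems and gave one condition that answers both; see Deb and Sokal \cite{DS25} for related questions.
Write $B\oplus C$ for the block diagonal matrix with blocks $B$ and $C$, and $I_r$ for the identity matrix of order $r$.
A lower triangular matrix $Q=[q_{n,k}]_{n,k\ge0}$ is a \emph{left production matrix} of $A$ if
\begin{equation}\label{eq-def}
A=Q\,(1\oplus A).
\end{equation}
This equation expresses each row of $A$ through the earlier rows.
Hence every lower triangular $Q$, invertible or not, determines a unique $A$, namely the lower triangular matrix $Q(I_1\oplus Q)(I_2\oplus Q)\cdots$.
If $A$ is invertible, then \eqref{eq-def} reads $Q=A(1\oplus A^{-1})$.
Thus \eqref{eq-def} covers both forms of the definition in \cite{CFR25}.

\begin{thm}[Chen, Fu and Ruan \cite{CFR25}]\label{thm-main}
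Suppose that the lower triangular matrix $A$ has a totally positive left production matrix $Q$. Then
\begin{enumerate}[\rm(1)]
\item $A$ is totally positive;
\item $\rev{A}$ is totally positive;
\item $p_n$ is real-rooted for every $n\ge0$.
\end{enumerate}
\end{thm}

The proof in \cite{CFR25} uses the bidiagonal factorization theorem \cite[Theorem 6.10]{Pin10} to represent $Q$ by a planar network.
Truncations of this network are glued into a larger one, in which three systems of sources and sinks are chosen and their path matrices identified.
The Lindstr\"om--Gessel--Viennot lemma then gives (1) and (2).
Part (3) is deduced from the Aissen--Schoenberg--Whitney theorem and the next identity, which is also proved on the network.
Here $Q_n=[q_{i,j}]_{0\le i,j\le n}$.

\begin{thm}[Chen, Fu and Ruan \cite{CFR25}]\label{thm-T}
Let $Q$ be a left production matrix of $A$, and for $n,r\ge0$ put
$$
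M_{n,r}=F_0F_1\cdots F_r,\qquad F_i=I_i\oplus Q_n\oplus I_{r-i}.
$$
Then the $(n+i,k)$-entry of $M_{n,r}$ is $a_{n,k-i}$ for $0\le i,k\le r$.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{thm-main}.
The idea is to keep the rows $p_0,\dots,p_n$ on top of the matrix under study, and to prove that the whole stack is totally positive.
For (2) and (3) the stacks are
$$
(p_0,\dots,p_n,\ xp_{n-1},\dots,x^np_0)
\quad\text{and}\quad
(p_0,\dots,p_n,\ xp_n,\dots,x^rp_n).
$$
Each is built by repeating one step, which visibly preserves total positivity.
We use only the Cauchy--Binet formula and, at the same point as \cite{CFR25}, the Aissen--Schoenberg--Whitney theorem.
Theorem \ref{thm-T} is not needed, but the same step proves it too.

Induction by the Cauchy--Binet formula is a standard tool for right production matrices; see \cite{CLW15} and \cite[Section 9.2]{PSZ23}.
Mao, Mu and Wang \cite{MMW22} proved Theorem \ref{thm-main} (1) for Riordan arrays by matrix decomposition and induction, and our proof of (1) is essentially theirs.
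The block matrices that we multiply by are of the kind appearing in Theorem \ref{thm-T}.
What we add is the stacked induction, which gives (2) and (3) as easily as (1).
For a recurrence closely related to \eqref{eq-def}, Br\"and\'en and Saud Maia Leite \cite{BS24} proved real-rootedness and interlacing by a different method, based on Whitney's reduction theorem.

Section 2 contains the lemma, and Section 3 the proofs of Theorems \ref{thm-main} and \ref{thm-T}.
Section 4 treats matrices with polynomial entries and recovers the main theorem of \cite{CDD+21}.

\section{Lists of polynomials and total positivity}
\hspace*{\parindent}
Submatrices and transposes of totally positive matrices are clearly totally positive.
We need four more standard operations.

\begin{lem}\label{lem-basic}
Total positivity is preserved by
\begin{enumerate}[\rm(a)]
\item products $BC$, where $B$ is finite;
\item direct sums $B\oplus C$, where $B$ is finite;
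\item inserting a copy of a row next to that row;
\item reversing the order of both the rows and the columns of a finite matrix.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the Cauchy--Binet formula.
In (b), each minor is zero or a minor of $B$ times a minor of $C$, an empty minor being $1$.
In (c), each minor is zero or a minor of the original matrix.
In (d), the two reversals multiply a minor by the same sign, so its value is unchanged.
\end{proof}

\begin{thm}[Aissen, Schoenberg and Whitney \cite{ASW52}; see also {\cite[Chapter 8]{Kar68}}]\label{thm-ASW}
Let $c_0,\dots,c_n$ be nonnegative, and put $c_k=0$ for all other $k$.
The matrix $[c_{i-j}]_{i,j\ge0}$ is totally positive if and only if $\sum_k c_kx^k$ is real-rooted.
\end{thm}

The \emph{coefficient matrix} of a finite list of polynomials has one row for each polynomial, in the order listed, with the coefficient of $x^k$ in column $k\ge0$.
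We call the list \emph{totally positive} if its coefficient matrix is.

The rows of $1\oplus A$ have generating polynomials $1,xp_0,xp_1,\dots$.
Since $Q$ is lower triangular, the first $n+1$ rows of \eqref{eq-def} say that
\begin{equation}\label{eq-rec}
(p_0,p_1,\dots,p_n)^T=Q_n\,(1,xp_0,\dots,xp_{n-1})^T.
\end{equation}
This gives the step on which everything rests.

\begin{lem}\label{lem-key}
Suppose that $Q$ is totally positive. Let $n,r\ge0$, and let $g_1,\dots,g_r$ be any polynomials.
If the list
$$
(p_0,\dots,p_{n-1};\ g_1,\dots,g_r)
$$
is totally positive, then so is the list
$$
(p_0,\dots,p_{n-1},p_n;\ xg_1,\dots,xg_r).
$$
\end{lem}

\begin{proof}
Let $M$ be the coefficient matrix of the first list.
Then $1\oplus M$ is the coefficient matrix of $(1,xp_0,\dots,xp_{n-1};\ xg_1,\dots,xg_r)$.
By \eqref{eq-rec}, the second list has coefficient matrix
$$
(Q_n\oplus I_r)(1\oplus M),
$$
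which is totally positive by Lemma \ref{lem-basic} (a) and (b).
\end{proof}

\section{Proofs of the main results}
\hspace*{\parindent}
We recall each theorem before proving it.

\begin{thmA}
If $Q$ is totally positive, then {\rm(1)} $A$ is totally positive, {\rm(2)} $\rev{A}$ is totally positive, and {\rm(3)} every $p_n$ is real-rooted.
\end{thmA}

\begin{proof}
(1) The list $(p_0)$ is totally positive, because $p_0=q_{0,0}\ge0$.
By Lemma \ref{lem-key} with $r=0$ and induction, $(p_0,\dots,p_n)$ is totally positive for every $n$.
Hence so is $A$.

\medskip
(2) We show by induction on $n$ that
$$
L_n=(p_0,\dots,p_n,\ xp_{n-1},\dots,x^np_0)
$$
is totally positive. We have $L_0=(p_0)$.
For $n\ge1$, repeating the entry $p_{n-1}$ of $L_{n-1}$ gives the list
$$
(p_0,\dots,p_{n-1};\ p_{n-1},xp_{n-2},\dots,x^{n-1}p_0).
$$
It is totally positive by Lemma \ref{lem-basic} (c), and Lemma \ref{lem-key} turns it into $L_n$.

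Now take the last $n+1$ rows and the columns $0,\dots,n$ of the coefficient matrix of $L_n$, and reverse the order of both.
The result is totally positive by Lemma \ref{lem-basic} (d).
Its $(i,k)$-entry is the coefficient of $x^{n-k}$ in $x^{n-i}p_i$, which is $a_{i,i-k}$.
Thus every leading principal submatrix of $\rev{A}$ is totally positive, and so is $\rev{A}$.

\medskip
(3) Fix $n$ and put
$$
K_r=(p_0,\dots,p_{n-1};\ p_n,xp_n,\dots,x^rp_n).
$$
The list $K_0$ is totally positive by (1), and Lemma \ref{lem-key} turns $K_r$ into $K_{r+1}$.
So every $K_r$ is totally positive.
The last $r+1$ rows of its coefficient matrix are the first $r+1$ rows of $T(\bal_n)^T$.
Therefore $T(\bal_n)$ is totally positive, and $p_n$ is real-rooted by Theorem \ref{thm-ASW}.
\end{proof}

\begin{exa}
For the matrix $S$ in \eqref{eq-S}, $Q$ is the Pascal triangle.
Omitting zero columns, the step from $L_2$ to $L_3$ is
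$$
\begin{bmatrix}
1&0&0&0\\ 1&1&0&0\\ 1&3&1&0\\ 1&7&6&1\\ 0&1&3&1\\ 0&0&1&1\\ 0&0&0&1
\end{bmatrix}
=
\left(
\begin{bmatrix}
1&0&0&0\\ 1&1&0&0\\ 1&2&1&0\\ 1&3&3&1
\end{bmatrix}
\oplus I_3\right)
\begin{bmatrix}
1&0&0&0\\ 0&1&0&0\\ 0&1&1&0\\ 0&1&3&1\\ 0&1&3&1\\ 0&0&1&1\\ 0&0&0&1
\end{bmatrix}.
$$
On the left, the top four rows are those of $S$.
The bottom four, rotated by a half-turn, are those of $\rev{S}$.
\end{exa}

The second theorem is the computation in (3) without the positivity hypothesis.

\begin{thmB}
For $0\le i,k\le r$, the $(n+i,k)$-entry of $M_{n,r}=F_0\cdots F_r$ is $a_{n,k-i}$.
\end{thmB}

\begin{proof}
For $0\le j\le r+1$, consider the column vector of length $n+r+1$
$$
v_j=(1,x,\dots,x^{j-1};\ x^jp_0,\dots,x^jp_{n-1};\ x^jp_n,x^{j+1}p_n,\dots,x^rp_n)^T.
$$
Its first group of entries is empty for $j=0$, and its last is empty for $j=r+1$.
Multiplying \eqref{eq-rec} by $x^j$ gives $v_j=F_jv_{j+1}$ for $0\le j\le r$, so $v_0=M_{n,r}v_{r+1}$.
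Entry $n+i$ of $v_0$ is $x^ip_n$.
The vector $v_{r+1}$ consists of $1,x,\dots,x^r$ followed by multiples of $x^{r+1}$.
Comparing coefficients of $x^k$ in entry $n+i$ proves the claim.
\end{proof}

\section{Coefficientwise total positivity}
\hspace*{\parindent}
A matrix whose entries are real polynomials in indeterminates $\mathbf z$ is \emph{coefficientwise totally positive} if all its minors have nonnegative coefficients.
The factorization theorem used in \cite{CFR25} concerns real matrices.
Our proof involves no division or subtraction, so it carries over to this setting.

\begin{thm}\label{thm-coef}
Let $Q$ be a left production matrix of $A$ with entries in $\mathbb R[\mathbf z]$, and let $s\ge1$.
If all minors of $Q$ of order at most $s$ have nonnegative coefficients, then the same holds for $A$, for $\rev{A}$ and for every $T(\bal_n)$.
\end{thm}

\begin{proof}
The proof of Lemma \ref{lem-basic} writes each minor of order at most $s$ as a sum of products of minors of order at most $s$ of the given matrices.
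So that lemma holds with the stated property in place of total positivity.
The proofs of Lemma \ref{lem-key} and Theorem \ref{thm-main} now apply unchanged, with $x$ a new indeterminate and with the final appeal to Theorem \ref{thm-ASW} omitted.
\end{proof}

As an application we recover the main theorem of \cite{CDD+21}.
Its case $a=c=e=1$ is the total positivity of $\rev{S}$.

\begin{cor}[\cite{CDD+21}]
Define $t_{0,k}=\delta_{0,k}$ and
$$
t_{n,k}=\bigl(a(n-k)+c\bigr)\,t_{n-1,k-1}+e\,t_{n-1,k}\qquad(n\ge1).
$$
Then $[t_{n,k}]_{n,k\ge0}$ is coefficientwise totally positive in $a,c,e$.
\end{cor}

\begin{proof}
The reversal $U=[u_{n,k}]$ of this matrix satisfies
$u_{n,k}=(ak+c)u_{n-1,k}+e\,u_{n-1,k-1}$.
Its $k$th column therefore has generating function
$$
f_k(y)=\frac{(ey)^k}{\prod_{i=0}^k\bigl(1-(c+ia)y\bigr)},
$$
and so
\begin{equation}\label{eq-col}
f_0(y)=\frac1{1-cy},\qquad
f_k(y)=\frac{ey}{(1-cy)(1-ay)}\,f_{k-1}\!\left(\frac{y}{1-ay}\right)\quad(k\ge1).
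\end{equation}
Let $C$ and $P$ be the lower triangular matrices with entries $c^{n-k}$ and $\binom nk a^{n-k}$ for $n\ge k$.
They send a column with generating function $f(y)$ to columns with generating functions $f(y)/(1-cy)$ and $f\bigl(y/(1-ay)\bigr)/(1-ay)$, respectively.
Thus \eqref{eq-col} says that $U=C(1\oplus eP)(1\oplus U)$, that is, $Q=C(1\oplus eP)$ is a left production matrix of $U$.

A nonzero minor of $C$ is a power of $c$ times a minor of the all-ones triangle.
A nonzero minor of $P$ is a power of $a$ times a minor of the Pascal triangle.
These two numerical triangles are well known to be totally positive \cite{Bre95,Kar68}.
Applying Lemma \ref{lem-basic} coefficientwise to leading principal submatrices shows that $Q$ is coefficientwise totally positive.
By Theorem \ref{thm-coef}, so is $\rev{U}=[t_{n,k}]$.
\end{proof}

\end{document}
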